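# A short proof of the Fayad–Saprykina realization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fayad and Saprykina proved that, for $0<\varepsilon<(d+1)^{-4}$, every conservative $C^{d+\varepsilon}$ diffeomorphism of the $d$-ball is a rescaled return map of a conservative diffeomorphism arbitrarily $C^{d+\varepsilon}$-close to the identity. We replace their main construction by one explicit skew product, whose iterates are given by a telescoping sum. The resulting proof works for all $0<\varepsilon<1-1/d$.

## 1. The result

Let $\mathbb B$ be the closed unit ball of $\mathbb R^d$, let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|\cdot\|_s$ denote the $C^s$ (Hölder) norm. A map is *conservative* if its Jacobian determinant is $1$.

**Theorem.** *Let $d\ge2$, $0<\varepsilon<1-1/d$ and $r=d+\varepsilon$. Let $f$ be a conservative $C^r$ diffeomorphism of $\mathbb B$, and let $\delta>0$. Then there are a conservative $C^r$ diffeomorphism $F$ of $\mathbb B$, a round ball $B\subset\mathbb B$ and an integer $N\geq 1$ such that*

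- $\|F-\mathrm{id}\|_r\le\delta$;
- *$B,F(B),\dots,F^{N-1}(B)$ are pairwise disjoint, and $F^N(B)=B$;*
- *$h\circ F^N\circ h^{-1}=f$, where $h$ is a similarity sending $B$ onto $\mathbb B$.*

Nothing is assumed about $f$ near $\partial\mathbb B$. Preservation of orientation is necessary, since $F$ is close to the identity.

**Previous results.** The method of cutting $f$ into near-identity fragments and inserting them along a periodic tower is due to Ruelle–Takens [RT] and Newhouse–Ruelle–Takens [NRT]. On the ball it reaches regularities $r<d$. Fayad and Saprykina [FS] obtained the theorem for $\varepsilon<(d+1)^{-4}$, and I know of no other proof of their result.

Without the volume constraint, Turaev [T] realized generic maps in every regularity, and Berger, Gourmelon and Helfter [BGH] realized all orientation-preserving maps. These results do not give a conservative $F$. The conservative problem in arbitrary regularity is listed as open in [BGH], and it is not settled here.

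**What is new.** We keep two ideas of [FS]: make the Ruelle–Takens tower $q$ times taller, and use only a fixed proportion of its levels. The simplification lies in the construction of the tower, which is the core of [FS].

| In [FS] | Here |
|---|---|
| A $q$-dependent embedding of a thickened torus, isometric on a large cube, obtained from Moser's theorem | Fixed polar coordinates |
| A conjugacy to a second thickened torus, isometric on prescribed blocks, with bounds on its derivatives and those of its inverse | The explicit map (1) |
| "Funny towers" and a count of isometry times | The first $N/8$ iterates are translations on the base |

This also enlarges the range of $\varepsilon$. For $d=2$, the bound $1/81$ becomes $1/2$.

Both proofs use fragmentation, which we state as follows.

**Lemma 1.** *For $f$ as in the theorem, there are a ball $\Omega\supset\mathbb B$ and a constant $C$ with the following property. For every large $m$ there are conservative $C^r$ diffeomorphisms $g_0,\dots,g_{m-1}$ of $\mathbb R^d$, supported in $\Omega$, such that*
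$$\|g_n-\mathrm{id}\|_r\le C/m,\qquad g_{m-1}\circ\dots\circ g_0=f\ \text{ on }\mathbb B .$$

In the arXiv version of [FS], a conservative isotopy from the identity to $f$ that is Lipschitz in $C^r$ is taken as given, and so is the possibility of extending the fragments by the identity. With the same facts granted, Section 2 is the whole proof. Section 3 proves Lemma 1, so that nothing has to be granted.

We use the standard Hölder estimates for products, compositions and inverses [H, Appendix A]. In particular, $C^r$ convergence to the identity is preserved by composition and by a fixed smooth change of coordinates. It also holds for the time-one maps of vector fields tending to $0$ in $C^r$.

## 2. Proof of the theorem

For an integer $k\to\infty$, put
$$q=k^{d-1},\qquad A=k^d,\qquad N=qA^{d-1}-1=q^{d+1}-1 .$$
All constants below are independent of $k$.

### Step 1. Coordinates

Let $L=[-4,4]$. The map
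$$(\theta,y)\mapsto\sqrt{5+y}\,(\cos2\pi\theta,\ \sin2\pi\theta)$$
embeds $\mathbb T\times L$ in $L^2$ with constant Jacobian. Apply it $d-1$ times, each time to one circle factor and one interval factor, and then shrink. This embeds the cylinder $\mathbb T^{d-1}\times L$ in the interior of $\mathbb B$ with constant Jacobian.

We identify the cylinder with its image and write its points as $(x,y)=(x_1,\dots,x_{d-1},y)$. The embedding does not depend on $k$. So being conservative, and tending to the identity in $C^r$, mean the same in these coordinates as in Euclidean ones.

### Step 2. The tower

Fix a smooth $1$-periodic function $\varphi:\mathbb R\to[-\frac12,\frac12]$ with $\varphi(t)=t$ for $|t|\le\frac14$. On $\mathbb T^{d-1}\times\mathbb R$ define
$$T(x,y)=\Big(x+\alpha,\ \ y+\varphi\big(qx_1+\tfrac1N\big)-\varphi(qx_1)\Big),\qquad \alpha=\tfrac1N\,(A^{d-1},\dots,A^2,A).\tag{1}$$
Since $q\alpha_1=1+1/N$, the function $y-\varphi(qx_1)$ is $T$-invariant, and the iterates telescope:
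$$T^n(x,y)=\Big(x+n\alpha,\ \ y+\varphi\big(qx_1+\tfrac nN\big)-\varphi(qx_1)\Big).\tag{2}$$

Let $Q=[-\frac1{8A},\frac1{8A}]^d$ in the coordinates $(x,y)$. On $Q$ we have $|qx_1|\le\frac18$. We claim:

**(a)** $T^N=\mathrm{id}$, and every level $T^nQ$ lies in $\{|y|<2\}$.

**(b)** For $0\le n\le N/8$, the map $T^n|_Q$ is the translation by $n(\alpha,\frac1N)$.

**(c)** The levels $Q,TQ,\dots,T^{N-1}Q$ are pairwise disjoint.

Claims (a) and (b) are read off from (2).

For (c), suppose that $p$ and $T^np$ both lie in $Q$. We must show that $N$ divides $n$. Let $\xi=T^np-p\in\mathbb R^d$ be their difference in $Q$, so that $|\xi_j|\le\frac1{4A}$. The invariant function equals $y-qx_1$ on $Q$, so $\xi_d=q\xi_1$. The congruence
$$\xi_j\equiv nA^{d-j}/N \pmod 1$$
holds for $j<d$ by (2). It also holds for $j=d$, because $\xi_d=q\xi_1\equiv nq\alpha_1\equiv n/N$. Thus each $\xi_j-A\xi_{j+1}$ is an integer of modulus at most $\frac12$, hence zero. It follows that
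$$\xi_d=q\xi_1=qA^{d-1}\xi_d .$$
So $\xi_d=0$, and $N$ divides $n$.

### Step 3. Cutting off

Fix a smooth function $\chi$ equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Put
$$\Psi(x_1)=\frac1q\int_0^{1/N}\varphi(qx_1+s)\,ds,$$
so that $\Psi'$ is the vertical increment in (1). The vector fields
$$X=\chi(y)\,(\alpha,0),\qquad Y=\chi(y)\Psi'(x_1)\,\partial_y-\chi'(y)\Psi(x_1)\,\partial_{x_1}$$
are divergence-free and extend by zero to $\mathbb B$. They satisfy
$$\|X\|_r=O(1/q),\qquad \|Y\|_r=O(\|\Psi\|_{r+1})=O(q^r/N)=O(q^{\varepsilon-1}).$$

Let $S$ be the time-one map of $Y$ followed by that of $X$. It is a conservative diffeomorphism of $\mathbb B$, and $S\to\mathrm{id}$ in $C^r$. By (a), the vertical and horizontal moves that make up $T$ on a level stay in the region where $\chi=1$. Hence $S=T$ on every level.

### Step 4. Inserting $f$

Apply Lemma 1 with $m=\lfloor N/8\rfloor$. The interior of $Q$ contains a Euclidean ball of radius $c/A$, for a constant $c>0$. So there is a Euclidean similarity $h(z)=C'A\,(z-z_0)$ with $h^{-1}(\overline\Omega)\subset\operatorname{int}Q$.

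The maps $\hat g_n=h^{-1}g_nh$ are conservative and supported in $\operatorname{int}Q$. By scaling,
$$\max_n\|\hat g_n-\mathrm{id}\|_r=O(A^{r-1}/m)=O(A^\varepsilon/q)=O\big(k^{d\varepsilon-(d-1)}\big)\longrightarrow0 .$$

Define $G=T^n\hat g_nT^{-n}$ on $T^nQ$ for $0\le n<m$, and $G=\mathrm{id}$ elsewhere. By (b) and (c), in cylinder coordinates $G-\mathrm{id}$ is a sum of translates of the maps $\hat g_n-\mathrm{id}$, with disjoint supports. A Hölder difference quotient involves at most two of these summands, so $G\to\mathrm{id}$ in $C^r$. Therefore
$$F=S\circ G$$
is conservative and satisfies $\|F-\mathrm{id}\|_r\le\delta$ for large $k$.

Since $G$ preserves every level, $F$ maps each level onto the next. By induction, $F^n=T^n\hat g_{n-1}\cdots\hat g_0$ on $Q$ for $n\le m$. On the remaining levels $F=T$. Hence, on $Q$,
$$F^N=T^N\hat g_{m-1}\cdots\hat g_0=h^{-1}g_{m-1}\cdots g_0\,h .$$
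On the round ball $B=h^{-1}(\mathbb B)\subset Q$ this equals $h^{-1}fh$. In particular $F^N(B)=B$. The sets $F^n(B)\subset T^nQ$, $0\le n<N$, are disjoint by (c). ∎

## 3. Proof of Lemma 1

The point is to avoid losing a derivative. We use the Alexander trick and a fixed-point correction of the Jacobian in the style of Dacorogna–Moser [DM]. Extending a map by cutting it off and then correcting the volume is also standard; compare [A, Corollary 4].

We need one classical linear fact.

**Bogovskiĭ's operator** [B], [CM]. *Let $U\subset\mathbb R^d$ be a bounded connected domain with $C^1$ boundary. There is a linear operator $R$ which assigns to each Hölder function $a$ on $\mathbb R^d$, vanishing off $U$ and of integral zero, a vector field $Ra$ vanishing off $U$, such that*
$$\operatorname{div}Ra=a,\qquad\|Ra\|_{s+1}\le C_s\|a\|_s\quad\text{for every non-integer }s>0 .$$

For star-shaped domains see [CM, Corollary 3.4 and Remark 3.5], with $C^s=B^s_{\infty\infty}$. The general case follows by the usual partition of unity; see [CM, §4].

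For $u:\mathbb R^d\to\mathbb R^d$, write
$$J(u)=\det(I+Du)-1=\operatorname{div}u+P(Du),$$
where $P$ is a polynomial with no constant or linear terms.

**Lemma 2.** *For $U$ as above there is $K$ such that the following holds for all small $\eta>0$. Let $(u_t)_{0\le t\le1}$ be a Lipschitz path in $C^r(\mathbb R^d,\mathbb R^d)$ of compactly supported maps, with $\|u_t\|_{3/2}\le\eta$ and $J(u_t)=0$ off $U$. Then there is a Lipschitz path $(v_t)$ in $C^r$ with*
$$J(u_t+v_t)=0,\qquad v_t=0\ \text{ off }U,\qquad\|v_t\|_{3/2}\le K\eta,$$
*and with $v_t=0$ whenever $J(u_t)\equiv0$.*

*Proof.* Use the norms
$$|v|=\|v\|_{3/2}+\lambda\|v\|_r,\qquad |a|'=\|a\|_{1/2}+\lambda\|a\|_{r-1},$$
with $\lambda>0$ so small that $|u_t|\le2\eta$ for all $t$. With $C$ independent of $\lambda$, we have
$$|Dv|'\le C|v|,\qquad |Ra|\le C|a|',\qquad |ab|'\le C|a|'\,|b|'.\tag{3}$$
The last inequality follows from the product estimate $\|ab\|_s\le C(\|a\|_0\|b\|_s+\|a\|_s\|b\|_0)$.

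On the complete metric space $\{v\in C^r:\ v=0\text{ off }U,\ |v|\le K\eta\}$, define
$$\Gamma_t(v)=R\big(\operatorname{div}v-J(u_t+v)\big)=-R\big(\operatorname{div}u_t+P(Du_t+Dv)\big).$$
The argument of $R$ vanishes off $U$. Its integral is zero because, for small $\eta$, the map $\mathrm{id}+u_t+v$ is a compactly supported diffeomorphism. By (3), there is $C_0=C_0(U,r)\ge1$ such that, whenever $1\le K\le1/\eta$,
$$|\Gamma_t(v)|\le C_0(\eta+K^2\eta^2),\qquad
|\Gamma_t(v)-\Gamma_s(\tilde v)|\le C_0\big(K\eta\,|v-\tilde v|+|u_t-u_s|\big).$$

Take $K=2C_0$ and $\eta\le K^{-2}$. Then $\Gamma_t$ maps the space into itself and contracts by the factor $\frac12$. Its fixed point $v_t$ satisfies $|v_t-v_s|\le K|u_t-u_s|$. Taking the divergence of $v_t=\Gamma_t(v_t)$ gives $J(u_t+v_t)=0$. If $J(u_t)\equiv0$, the fixed point is $0$. ∎

*Proof of Lemma 1.* Call a path of conservative diffeomorphisms $\psi_\tau=\mathrm{id}+w_\tau$, $0\le\tau\le1$, *admissible* if $(w_\tau)$ is Lipschitz in $C^r$, $w_0=0$, $\|Dw_\tau\|_0\le\frac12$, and all $w_\tau$ are supported in one ball. For such a path the maps $\psi_\tau^{-1}-\mathrm{id}$ are bounded in $C^r$, so
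$$\|\psi_\sigma\psi_\tau^{-1}-\mathrm{id}\|_r=\|(w_\sigma-w_\tau)\circ\psi_\tau^{-1}\|_r\le C|\sigma-\tau| .$$
Cutting $[0,1]$ into $\ell$ equal intervals therefore writes each of $\psi_1^{\pm1}$ as a product of $\ell$ maps within $C/\ell$ of the identity.

Let $\mathcal G$ be the group generated by the endpoints of admissible paths. It suffices to show that $f$ is the restriction of an element of $\mathcal G$. Indeed, for a word of length $\nu$ we then take $\ell=\lfloor m/\nu\rfloor$ and pad with identity maps.

Extend $f$ to a $C^r$ embedding, not necessarily conservative, of a slightly larger concentric closed ball $\mathbb B'$. Join the inclusion to $z\mapsto f(0)+Df(0)z$ through affine maps of determinant $1$. Then continue to $f$ through the maps
$$z\mapsto f(0)+\frac{f(\rho z)-f(0)}{\rho},\qquad0<\rho\le1 .$$
This gives a path $(f_t)_{0\le t\le1}$ of $C^r$ embeddings of $\mathbb B'$, conservative on $\mathbb B$, from the inclusion to $f$. The path is continuous in $C^2$.

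Call $s$ and $t$ equivalent if $f_s=g\circ f_t$ on $\mathbb B$ for some $g\in\mathcal G$. Since $[0,1]$ is connected, it remains to show that the equivalence classes are open.

Fix $t$. Let $E=f_t(\mathbb B)$, and let $V$ be an open ball containing $f_t(\mathbb B')$. The domain $V\setminus E$ has $C^1$ boundary, and it is connected because $\partial E$ is. Choose a smooth function $\zeta$ equal to $1$ near $E$ and supported in the interior of $f_t(\mathbb B')$. The map
$$u=\zeta\cdot(f_s\circ f_t^{-1}-\mathrm{id})$$
is $C^r$ and tends to $0$ in $C^2$ as $s\to t$. Moreover $J(u)=0$ off $V\setminus E$. For $s$ close to $t$ we can thus apply Lemma 2 twice.

1. Apply it with $U=V\setminus E$ to the constant path $u$. This gives a $C^{3/2}$-small map $w=u+v$, vanishing off $V$, with $J(w)=0$ and $w=u$ on $E$.
2. Apply it with $U=V$ to the path $\tau w$. The correction $v_\tau$ vanishes at $\tau=0$ and $\tau=1$. Hence $\mathrm{id}+\tau w+v_\tau$ is an admissible path ending at $\mathrm{id}+w$.

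So $\mathrm{id}+w\in\mathcal G$, and $(\mathrm{id}+w)\circ f_t=f_s$ on $\mathbb B$. Thus $s$ is equivalent to $t$. ∎
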